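# Invariant operators on $L^p$ for semisimple symmetric spaces

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $X$ be an irreducible semisimple symmetric space of a group $G$, and let $1<p<\infty$, $p\ne2$. Suppose that the centralizer of a maximal split abelian subspace has a non-compact simple ideal. We show that the only $G$-invariant bounded operators on $L^p(X)$ are then the linear combinations of the finitely many equivariant self-maps of $X$. In particular, no discrete series projection and no resolvent of the Laplacian is bounded on $L^p(X)$.

For compactly causal spaces we prove the converse. If the centralizer has no such ideal, then the projection onto each holomorphic discrete series is bounded on $L^p(X)$ for all $p$ near $2$. This classifies the spaces whose holomorphic discrete series projections extend beyond $L^2$.

**Keywords:** Symmetric space, holomorphic discrete series, $L^p$-multiplier, Besicovitch set, square function.

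**AMS classification:** 22E46, 43A85, 42B15.

## Introduction

Let $X=G/HZ$ be an irreducible semisimple symmetric space, where $Z$ is the center of $G$. The Plancherel Theorem (cf. [BS05], [De98]) decomposes $L^2(X)$ and so describes all invariant operators on it. The simplest of these are the projections onto discrete series. For a holomorphic discrete series of a compactly causal space, the kernel of the projection is $d(\lambda)\Theta_\lambda$, the formal dimension times the spherical character. Krötz determined $d(\lambda)$ in [Kr01]. We ask how much of this decomposition survives on $L^p(X)$.

On Riemannian spaces there is a rich supply of $L^p$-multipliers (cf. [CS74], [An90]). On non-Riemannian spaces Nilsson proved a multiplier theorem for $K$-invariant functions (cf. [Ni05]), and Ganguly, Krötz and Kuit showed that the Kunze–Stein phenomenon can fail (cf. [GKK23]). In flat space, Kenig and Tomas carried Fefferman's disproof of the ball multiplier conjecture over to functions of parabolic and indefinite quadratic forms (cf. [Fe71], [KT79, 80]). We know of no earlier determination of the invariant operators on the whole of $L^p(X)$ for a non-Riemannian $X$.

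The answer depends on one algebraic invariant. Let $\mathfrak g=\mathfrak h\oplus\mathfrak q=\mathfrak k\oplus\mathfrak p$ be the usual decompositions and let $\mathfrak b\subseteq\mathfrak p\cap\mathfrak q$ be maximal abelian. We say that $X$ is of *singular type* if $\mathfrak z_{\mathfrak g}(\mathfrak b)$ has a non-compact simple ideal, and of *regular type* otherwise.

Our first result is *Schur's Lemma in $L^p$* (cf. Theorem III.2). If $X$ is of singular type, $1<p<\infty$ and $p\ne2$, then
$$\operatorname{End}_G\big(L^p(X)\big)=\mathbb C\,[N_G(H)/HZ],$$
the group algebra of a finite group. So the Plancherel decomposition breaks down as soon as $p\neq 2$. No discrete series projection is bounded, and the $L^p$-spectrum of the Laplacian is all of $\mathbb C$.

Our second result shows that the hypothesis is sharp among compactly causal spaces. If such a space is of regular type, then the projection onto *every* holomorphic discrete series is bounded on $L^p(X)$ for $p$ near $2$ (cf. Theorem IV.5). No largeness or integrability condition on the parameter is needed.

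Together the two results give a classification (cf. Theorem V.1). The holomorphic discrete series projections are bounded for some $p\neq2$ on all compactly causal spaces except
$$(\mathfrak{so}(2,n),\mathfrak{so}(1,n))_{n\ge3},\quad(\mathfrak{su}(2k,2l),\mathfrak{sp}(k,l)),\quad(\mathfrak{sp}(2n,\mathbb R),\mathfrak{sp}(n,\mathbb C)),\quad(\mathfrak e_{6(-14)},\mathfrak f_{4(-20)}).$$
For anti-de Sitter space, for example, they are bounded near $p=2$ in dimensions $2$ and $3$, and for no $p\ne2$ in higher dimensions.

Both proofs use the open orbits of a parabolic subgroup. In the singular case a semisimple group acts on the unipotent radical and fixes a transversal. Its shears produce Besicovitch sets, and we extend the argument of Fefferman and Kenig–Tomas to all nilpotent groups (cf. Theorem II.3). In the regular case only dilations occur, and these are controlled by Littlewood–Paley theory. We then use that a highest weight representation has finite length over an Iwasawa subgroup (cf. [VR76]), together with the decay estimate of [Kr01].

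We do not prove the converse of Schur's Lemma for spaces that are not compactly causal, and we do not determine the best range of $p$.

## I. Open orbits

This section fixes the notation and records the structure theory common to both proofs.

Let $(\mathfrak g,\tau)$ be a semisimple symmetric Lie algebra whose only $\tau$-stable ideals are $0$ and $\mathfrak g$. Let $G$ be a connected group with Lie algebra $\mathfrak g$ to which $\tau$ lifts. Let $H$ be the identity component of $G^\tau$ and $Z$ the center of $G$, which may be infinite. Put $X=G/HZ$, with base point $x_0$.

Fix a unitary character $\chi$ of $Z$ that is trivial on $Z\cap H$. We write $L^p(X,\chi)$ for the space of measurable functions $f$ on $G/H$ with $f(z^{-1}x)=\chi(z)f(x)$ and $|f|\in L^p(X)$. We regard these as sections of a flat line bundle on $X$. The group acts by $(g.f)(x)=f(g^{-1}x)$. For $w\in N_G(H)$ the operator $R_wf(gH)=f(gwH)$ is an isometry commuting with $G$. Let $\mathcal R$ be the span of the $R_w$.

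Choose a $\tau$-stable Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$, and let $K$ be the analytic subgroup for $\mathfrak k$. Let $\mathfrak b$ be maximal abelian in $\mathfrak p\cap\mathfrak q$, and let $\mathfrak a\supseteq\mathfrak b$ be maximal abelian in $\mathfrak p$. Put $L=Z_G(\mathfrak b)$. A positive system for the roots of $\mathfrak b$ defines a parabolic subgroup $Q=LU$, and $\tau(Q)$ is opposite to $Q$.

**Definition I.1.** Let $\mathfrak l_n$ be the sum of the non-compact simple ideals of $\mathfrak l$, and let $L_n$ be its analytic subgroup. We call $(\mathfrak g,\tau)$ of *singular type* if $\mathfrak l_n\neq0$, and of *regular type* otherwise. Thus singular type means that some root of $(\mathfrak g,\mathfrak a)$ vanishes on $\mathfrak b$. ∎

There are finitely many open $Q$-orbits on $X$. They have representatives $w_ix_0$ with $w_i\in N_K(\mathfrak b)$, and their union $X^\circ$ is dense with null complement (cf. [Ma79], [Ro79]). Put $Y=\bigcup_iLw_ix_0$.

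**Lemma I.2.** *The map $U\times Y\to X^\circ$, $(u,y)\mapsto uy$, is a diffeomorphism, under which the invariant measure is a product $du\,d\mu(y)$. The group $L_n$ acts trivially on $Y$ and on the preimage of $Y$ in $G/H$.*

**Proof.** The involution $\tau_i=\operatorname{Ad}(w_i)\,\tau\operatorname{Ad}(w_i)^{-1}$ is $-1$ on $\mathfrak b$. If $q\in Q$ fixes $w_ix_0$, then $\operatorname{Ad}(q)$ commutes with $\tau_i$. Hence $q$ also lies in the opposite parabolic, and so $q\in L$. This gives the diffeomorphism. The measure is a product because it is $U$-invariant.

Since $\mathfrak l\cap\mathfrak p\cap\mathfrak q=\mathfrak b$ is central in $\mathfrak l$, we have $\mathfrak l_n\cap\mathfrak p\subseteq\mathfrak h$. This subspace generates $\mathfrak l_n$, so $L_n\subseteq H$. Finally, $L_n$ is normalized by $L$ and by each $w_i$. ∎

**Lemma I.3.** *If $\mathfrak j$ is a non-zero ideal of $\mathfrak h$, then its normalizer in $\mathfrak g$ is $\mathfrak h$. In particular $N_G(\mathfrak j)\subseteq N_G(H)$, and $N_G(H)/HZ$ is finite.*

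**Proof.** The normalizer is $\mathfrak h+\mathfrak q_0$, where $\mathfrak q_0$ is the centralizer of $\mathfrak j$ in $\mathfrak q$. As $\mathfrak j$ is reductive in $\mathfrak g$, we have $\mathfrak q=\mathfrak q_0\oplus\mathfrak q_1$ with $\mathfrak q_1=[\mathfrak j,\mathfrak q]$. The summands are $\mathfrak h$-stable and orthogonal for the Killing form. So $[\mathfrak q_0,\mathfrak q_1]\subseteq\mathfrak h$ is orthogonal to $\mathfrak h$, and therefore zero.

It follows that $\mathfrak q_0+[\mathfrak q_0,\mathfrak q_0]$ is a $\tau$-stable ideal of $\mathfrak g$. It centralizes $\mathfrak j$, so it vanishes. For the last assertion take $\mathfrak j=\mathfrak h$, and note that an algebraic group has finitely many components. ∎

**Example I.4.** The following pairs are of singular type.

- The real hyperboloids $(\mathfrak{so}(m,n+1),\mathfrak{so}(m,n))$ with $m\ge2$, $n\ge1$ and $m+n\ge4$. Here $\mathfrak l_n=\mathfrak{so}(m-1,n)$.
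- Their complex and quaternionic analogues with $m\ge2$ and $n\ge1$.
- $(\mathfrak{sl}(2n,\mathbb R),\mathfrak{sp}(n,\mathbb R))$ with $n\ge2$.
- $(\mathfrak{sl}(n,\mathbb R),\mathfrak s(\mathfrak{gl}(k,\mathbb R)\oplus\mathfrak{gl}(n-k,\mathbb R)))$ with $k\geq1$ and $n\ge2k+2$.

Riemannian symmetric spaces and group manifolds are of regular type. ∎

## II. Invariant kernels on nilpotent groups

In this section $U$ is any simply connected nilpotent Lie group, and $1<p<\infty$ with $p\ne2$. We show that an $L^p$-convolution kernel invariant under a semisimple group of automorphisms without compact factors is supported on the fixed points.

**Definition II.1.** For a distribution $k$ on $U$ and $f,g\in C_c^\infty(U)$ put
$$\beta_k(f,g)=\iint k(u^{-1}u')f(u)g(u')\,du\,du'.$$
We call $k$ an *$L^p$-kernel* if $|\beta_k(f,g)|\le C\|f\|_p\|g\|_{p'}$ for all such $f$ and $g$. ∎

By the theorem of Marcinkiewicz and Zygmund, an $L^p$-kernel also satisfies
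$$\Big|\int\beta_k(f_\omega,g_\omega)\,d\omega\Big|\le C\,\Big\|\Big(\int|f_\omega|^2d\omega\Big)^{1/2}\Big\|_p\,\Big\|\Big(\int|g_\omega|^2d\omega\Big)^{1/2}\Big\|_{p'}\tag{2.1}$$
for measurable families $f_\omega$ and $g_\omega$.

**Proposition II.2.** *Let $(\alpha_t)$ be a one-parameter group of unipotent automorphisms of $U$. Let $(s,y)\colon U\to\mathbb R^2$ be a surjective homomorphism with*
$$s\circ\alpha_t=s,\qquad y\circ\alpha_t=y+ts.$$
*Then every $(\alpha_t)$-invariant $L^p$-kernel $k$ satisfies $s\cdot k=0$.*

**Proof.** Replacing $k(u)$ by $k(u^{-1})$ interchanges $p$ and $p'$. So we may assume $p>2$.

Step 1: The support of $k$ lies in $\{s=0\}$.

Suppose not. Then there are $f,g\in C_c^\infty(U)$ and disjoint compact intervals $I,J$ with
$$\beta_k(f,g)=1,\qquad s(\operatorname{supp}f)\subseteq I,\qquad s(\operatorname{supp}g)\subseteq J.$$
Choose $c>0$ with $|y|\le c$ on both supports. For $n\in\mathbb N$, let $\mathcal L$ and $E\subseteq\mathbb R^2$ be the family of $2^n$ affine functions and the set given by Lemma A.1.

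For $\ell\in\mathcal L$ with $\ell(s)=\ell(0)+ts$, choose $v\in U$ with $s(v)=0$ and $y(v)=\ell(0)$. Put $\gamma_\ell(u)=v\,\alpha_t(u)$. Then
$$s(\gamma_\ell u)=s(u),\qquad y(\gamma_\ell u)=y(u)+\ell(s(u)).$$
Let $U_0$ be the kernel of $(s,y)$, and let $\iota\colon\mathbb R^2\to U$ be a continuous section. The compact set $\bigcup_\ell\gamma_\ell(\operatorname{supp}g)$ lies in $C_0\,\iota(E)$ for some compact $C_0\subseteq U_0$. Since $U_0$ is amenable, there is a compact $F\subseteq U_0$ of positive Haar measure with $|FC_0|\le2|F|$.

For $(z,\ell)\in F\times\mathcal L$ put
$$f_{z,\ell}(u)=f(\gamma_\ell^{-1}(z^{-1}u)),\qquad g_{z,\ell}(u)=g(\gamma_\ell^{-1}(z^{-1}u)).$$
By invariance, $\beta_k(f_{z,\ell},g_{z,\ell})=1$. Let $S_f$ and $S_g$ be the square functions in (2.1) for these families, and put $m=2^n|F|$. Then
$$\|S_f\|_2^2=m\|f\|_2^2,\qquad\|S_g\|_2^2=m\|g\|_2^2.$$

By Lemma A.1(i), at most one $\ell$ contributes to $S_f(u)$ at any given $u$. Moreover
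$$\gamma_\ell^{-1}(z^{-1}u)=\alpha_{-t}(v^{-1}z^{-1}v)\,\gamma_\ell^{-1}(u),$$
and $z\mapsto\alpha_{-t}(v^{-1}zv)$ preserves the Haar measure of $U_0$. So $S_f(u)^2$ is at most the largest integral of $|f|^2$ over a coset of $U_0$. This bound is independent of $n$, whence $\|S_f\|_p\le Cm^{1/p}$.

On the other hand, $S_g$ is supported in $FC_0\,\iota(E)$. By Lemma A.1(ii) this set has measure at most $Cm/n$. Hölder's inequality gives
$$\|S_g\|_{p'}\le Cm^{1/2}(m/n)^{1/p'-1/2}.$$
Now (2.1) yields $m\le Cm\,n^{1/2-1/p'}$ with $C$ independent of $n$. Since $p'<2$, this is false for large $n$.

Step 2: $s\cdot k=0$.

Fix $f$ and $g$. The function
$$\theta\mapsto\beta_k(e^{-i\theta s}f,\,e^{i\theta s}g)=\beta_{e^{i\theta s}k}(f,g)$$
is bounded on $\mathbb R$. By Step 1 it is a polynomial, so it is constant. Its linear coefficient is $i\beta_{sk}(f,g)$. As $f$ and $g$ are arbitrary, $sk=0$. ∎

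**Theorem II.3.** *Let a connected semisimple group $R$ without compact factors act on $U$ by automorphisms. Then every $R$-invariant $L^p$-kernel is supported in the fixed point group $U^R$.*

**Proof.** We use induction on $\dim U$ and may assume that the action is non-trivial. By complete reducibility, $[\mathfrak u,\mathfrak u]$ has an invariant complement in $\mathfrak u$, and this complement generates $\mathfrak u$. Hence $R$ acts non-trivially on $\operatorname{Hom}(U,\mathbb R)=(\mathfrak u/[\mathfrak u,\mathfrak u])^*$.

Let $\mathcal S$ be the span of all forms $s=y\circ D$, where $D$ is a nilpotent element of the Lie algebra of $R$ and $y\in\operatorname{Hom}(U,\mathbb R)$ satisfies $y\circ D^2=0$. This space is $R$-stable. It is non-zero because the nilpotent elements generate the Lie algebra of $R$.

If $s=y\circ D\neq0$, then $s$ and $y$ are linearly independent, and Proposition II.2 applies with $\alpha_t=\exp(tD)$. So $sk=0$ for every $s\in\mathcal S$.

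The elements of $\mathcal S$ are linear forms in exponential coordinates. Therefore $k$ is the push-forward of a distribution $k_1$ on the proper, connected, normal, $R$-stable subgroup $U_1=\bigcap_{s\in\mathcal S}\ker s$. We have
$$\beta_k(f,g)=\int_{U/U_1}\beta_{k_1}\big(f(v\,\cdot),g(v\,\cdot)\big)\,dv.$$
Testing on tensor products with respect to a smooth section of $U\to U/U_1$ shows that $k_1$ is an $L^p$-kernel. It is $R$-invariant, because $R$ preserves the Haar measures. The induction hypothesis finishes the proof. ∎

## III. Schur's Lemma in $L^p$

We now apply Theorem II.3 to all conjugates of $U$ at once. Let $1<p<\infty$ with $p\ne2$, and let $T$ be a bounded operator on $L^p(X,\chi)$ that commutes with $G$. Write $\Sigma_T\subseteq X\times X$ for the support of its Schwartz kernel. This set is $G$-invariant.

**Lemma III.1.** *If $(uy,u'y')\in\Sigma_T$ with $u,u'\in U$ and $y,y'\in Y$, then $u^{-1}u'$ centralizes $L_n$.*

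**Proof.** Fix test sections $\eta$ and $\eta'$ on $Y$, for $\chi$ and $\overline\chi$ respectively. On $C_c^\infty(U)$ consider the form
$$(f,g)\mapsto\int_XT(f\otimes\eta)\cdot(g\otimes\eta').$$
It is bounded on $L^p(U)\times L^{p'}(U)$ and invariant under left translations. So it equals $\beta_k$ for an $L^p$-kernel $k$.

By Lemma I.2, an element $l\in L_n$ acts by $uy\mapsto(lul^{-1})y$. Hence $k$ is invariant under conjugation by $L_n$, and Theorem II.3 shows that $k$ is supported in $U^{L_n}$. Tensor products span a dense subspace of the test sections on $X^\circ$, so the lemma follows. ∎

**Theorem III.2.** (Schur's Lemma in $L^p$) *Let $(\mathfrak g,\tau)$ be of singular type and let $1<p<\infty$, $p\ne2$. Then the $G$-invariant bounded operators on $L^p(X,\chi)$ are exactly the elements of $\mathcal R$.*

**Proof.** Step 1: $\Sigma_T\subseteq\{(gx_0,gwx_0)\colon g\in G,\ w\in N_G(H)\}$.

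For $x=uy\in X^\circ$ put $\mathfrak l(x)=\operatorname{Ad}(u)\mathfrak l_n$. This subalgebra fixes $x$ and depends continuously on $x$. For arbitrary $x\in X$, the set $G_x^\circ=\{g\in G\colon gx\in X^\circ\}$ is open and dense in $G$. Define
$$\mathfrak j(x)=\sum_{g\in G_x^\circ}\operatorname{Ad}(g)^{-1}\mathfrak l(gx).$$
By continuity, the sum does not change if $g$ is restricted to a dense subset of $G_x^\circ$.

The algebra of the stabilizer of $x$ contains $\mathfrak j(x)$, and $\mathfrak j(gx)=\operatorname{Ad}(g)\mathfrak j(x)$ for all $g\in G$. Hence $\mathfrak j=\mathfrak j(x_0)$ is an ideal of $\mathfrak h$. It is non-zero because the type is singular.

Let $(x,x')\in\Sigma_T$. For $g$ in the dense set $G_x^\circ\cap G_{x'}^\circ$, Lemma III.1 gives $\mathfrak l(gx)=\mathfrak l(gx')$. So $\mathfrak j(x)=\mathfrak j(x')$. Writing $x=gx_0$ and $x'=gwx_0$, we find that $w$ normalizes $\mathfrak j$. By Lemma I.3, $w\in N_G(H)$.

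Step 2: $T\in\mathcal R$.

The set in Step 1 is a finite union of disjoint closed graphs. Therefore $T=\sum_wD_wR_w$ on test sections, where $w$ runs over representatives of $N_G(H)/HZ$ and each $D_w$ is an invariant differential operator.

If $f$ is supported in a small ball, then the terms $D_wR_wf$ have disjoint supports. So each $D_w$ is locally bounded on $L^p$, and hence has order zero. By invariance it is a constant. ∎

Let $\square$ denote the Laplace–Beltrami operator of $X$. The disjointness of supports just used also shows the following, for either type:
$$0\ne T\in\mathcal R\quad\Longrightarrow\quad\square T=T\square\ \text{ is unbounded on }L^q(X,\chi)\text{ for every }1<q<\infty.\tag{3.1}$$

**Corollary III.3.** *Let $(\mathfrak g,\tau)$ be of singular type and let $1<p<\infty$, $p\neq2$.*

(i) *Let $\mathcal V\ne0$ be a closed invariant subspace of $L^2(X,\chi)$ on which $\square$ is bounded, for instance a discrete series. Then the orthogonal projection onto $\mathcal V$ is not $L^p$-bounded.*

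(ii) *Every closed $G$-invariant extension of $\square|_{C_c^\infty}$ in $L^p(X,\chi)$ has spectrum $\mathbb C$.*

**Proof.** (i) If the projection were bounded, it would lie in $\mathcal R$. This contradicts (3.1).

(ii) A resolvent at $z$ would be a non-zero $T\in\mathcal R$ with $T\square=\mathbf 1+zT$ on test sections. This again contradicts (3.1). ∎

## IV. Projections onto the holomorphic discrete series

In this section $(\mathfrak g,\tau)$ is compactly causal and of regular type. Thus $\mathfrak g$ is simple hermitian or a sum of two such algebras (cf. [Kr01, Lemma I.3]). Further, $Q=MAN$ is a minimal parabolic subgroup, with $L=MA$ and $U=N$.

Let $\mathcal H\subseteq L^2(X,\chi)$ be a *holomorphic discrete series*, that is, an irreducible closed subspace that is a highest weight representation. We express the projection onto $\mathcal H$ through operators attached to $S=AN$, and we approximate these by operators with localized kernels.

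### Algebraic preliminaries

We recall the Siegel domain structure of $S$ (cf. [KW65], [VR76]). There is a basis $\gamma_1,\dots,\gamma_r$ of $\mathfrak a^*$ such that the positive roots are the $\gamma_j$ together with certain of the $\frac12(\gamma_i\pm\gamma_j)$, $i<j$, and $\frac12\gamma_j$. Define:

- $\mathfrak v$, the sum of the root spaces for the $\gamma_j$ and the $\frac12(\gamma_i+\gamma_j)$;
- $\mathfrak n_1$, the sum of $\mathfrak v$ and the root spaces for the $\frac12\gamma_j$;
- $\mathfrak s_0$, the sum of $\mathfrak a$ and the root spaces for the $\frac12(\gamma_i-\gamma_j)$.

Then $S=S_0\ltimes N_1$, and $\mathfrak v$ is the center of $\mathfrak n_1$. The group $\operatorname{Ad}(S)$ preserves a symmetric cone $\Omega\subseteq\mathfrak v$ with the following properties:

1. $S_0$ acts simply transitively on the open dual cone $\Omega^\star$.
2. $\overline\Omega$ contains a non-zero root vector $E_j$ for each $\gamma_j$.
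3. For $\xi\in\Omega^\star$, the form $\xi([\cdot,\cdot])$ is non-degenerate on $\mathfrak n_1/\mathfrak v$.

In each simple factor, $\Omega$ is determined up to sign and lies in one of the two minimal invariant cones. Since $\mathcal H$ is a highest weight representation, we can choose the signs so that the spectrum of $V=\exp\mathfrak v$ on $\mathcal H$ lies in $\overline{\Omega^\star}$ (cf. [Ne00, Ch. X]).

By Lemma I.2, the $V$-spectral measure of any $f\in L^2(X,\chi)$ has a density $d_f$ on $\mathfrak v^*$. For $\zeta\in C_c^\infty(\Omega^\star)$ let
$$\zeta(D)f=\int_{\mathfrak v}\widehat\zeta(v)\,\exp(v).f\,dv$$
be the corresponding spectral multiplier, with $\widehat\zeta$ the suitably normalized Fourier transform.

**Lemma IV.1.** *The commutant of $S$ on $\mathcal H$ is finite dimensional.*

**Proof.** Let $F\subseteq\mathcal H$ be the minimal $K$-type. Suppose that $T$ commutes with $S$ and that its compression to $F$ is zero. Since $G=SK$, we get $\langle Tg.v,g.v'\rangle=0$ for all $g\in G$ and $v,v'\in F$.

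Realize $\mathcal H$ in the $F$-valued holomorphic functions on $G/K$. Then the last equation says that the sesqui-holomorphic kernel of $T$ vanishes on the diagonal. Hence $T=0$, and the commutant embeds in $\operatorname{End}F$. ∎

For $\psi\in L^2(X,\chi)$ put $W_\psi f(s)=\langle f,s.\psi\rangle$. The next estimate is a case of the orthogonality relations of Duflo and Moore (cf. [DM76]). We use the left Haar measure on $S$.

**Lemma IV.2.** *Let $\mathcal K\subseteq\Omega^\star$ be compact. If $d_\psi$ is supported in $\mathcal K$, then $W_\psi\colon L^2(X,\chi)\to L^2(S)$ is bounded, with norm at most $C_{\mathcal K}\|\psi\|_2$.*

**Proof.** Decompose the representation of $N_1$ over its central characters. By property 3, the fiber over $\xi\in\Omega^\star$ is a multiple of a Schrödinger representation. Its formal dimension is bounded below on $\mathcal K$. Plancherel's Theorem on $V$ and the orthogonality relations on $N_1/V$ give
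$$\int_{N_1}|\langle f,n.\psi\rangle|^2\,dn\le C\int_{\mathcal K}d_f(\xi)\,d_\psi(\xi)\,d\xi.$$

Apply this to $l^{-1}.f$ with $l\in S_0$. We have $d_{l^{-1}.f}(\xi)=j(l)\,d_f(l\xi)$, where $j(l)$ is the Jacobian of $l$ on $\mathfrak v^*$. By property 1, the map $l\mapsto l\xi$ carries $j(l)\,dl$ to $c(\xi)$ times the Lebesgue measure on $\Omega^\star$, and $c$ is continuous. So
$$\int_{S_0}d_{l^{-1}.f}(\xi)\,dl\le c(\xi)\|f\|_2^2.$$
Integrating against $d_\psi$ over $\mathcal K$ proves the lemma. ∎

For $\psi$ as in the lemma we put $T_\psi=W_\psi^*W_\psi$. This positive operator commutes with $S$.

### Analytic preliminaries

Let $\|g\|=\|g^{-1}\|$ be the operator norm of $\operatorname{Ad}(g)$ for the $K$-invariant inner product defined by the Killing form and the Cartan involution. For $x=gx_0$ put
$$\sigma(x)=\operatorname{Ad}(g\,\tau(g)^{-1}),\qquad\|x\|=\|\sigma(x)\|.$$
Then $\|gx\|\le\|g\|^2\|x\|$. By the decomposition $G=KBH$, where $B=\exp\mathfrak b$, the set $\{\|x\|\le R\}$ has measure $O(R^C)$.

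Let $\mathcal G$ be the space of all bounded $f\in\mathcal H$ such that
$$\int_X|f(x)|^2\|x\|^\delta\,dx<\infty\quad\text{for some }\delta>0.$$
This space is stable under $G$ and under the operators $\zeta(D)$.

It is also non-zero. By [Kr01, Prop. IV.10 and the proof of Th. IV.12], the highest weight vector $f$ satisfies
$$|f(k\exp(W)x_0)|\le Ce^{-\rho(W^+)-\varepsilon|W|}\qquad(k\in K,\ W\in\mathfrak b)$$
for some $\varepsilon>0$. Here $W^+$ is the dominant conjugate of $W$, and the invariant measure has density $O(e^{2\rho(W^+)})$ in these coordinates. Hence $\mathcal G$ is dense in $\mathcal H$.

The $w_i$ normalize $\mathfrak b$, hence also $\mathfrak a=\mathfrak l\cap\mathfrak p$ and $\mathfrak a\cap\mathfrak h$. So $\exp(\mathfrak a\cap\mathfrak h)$ acts trivially on $Y$. Every $x\in X^\circ$ can therefore be written as
$$x=nby_0,\qquad n\in N,\quad b\in B,\quad y_0\in Y_0=\bigcup_iMw_ix_0,$$
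and $Y_0$ is compact. As $\tau(w_i)$ and $w_i$ act in the same way on $\mathfrak b$, we get
$$\sigma(x)=\operatorname{Ad}\big(n\,b^2m\,\tau(n)^{-1}\big)\quad\text{for some }m\in M.\tag{4.1}$$
In particular, the coordinates $n,b,y_0$ are unique. The measure on $Y$ is $d\mu=b^{-2\rho}\,db\,dy_0$. For $R\ge2$ put
$$Y_R=\{by_0\colon\|b\|\le R\},\qquad X_R=\{ny\colon\|n\|\le R,\ y\in Y_R\}.$$
From now on the constants $C,c>0$ may change from line to line, but they never depend on $R$.

**Lemma IV.3.** *For $\varphi\in\mathcal G$ there is $\delta>0$ with $\|\varphi\,\mathbf 1_{X\setminus X_R}\|_2\le CR^{-\delta}$.*

**Proof.** Let $\Delta(x)$ be the determinant of the compression of $\sigma(x)$ to $\overline{\mathfrak n}=\tau(\mathfrak n)$ along $\mathfrak m+\mathfrak a+\mathfrak n$. This minor defines the big Bruhat cell of the complex adjoint group. The components of the Gauss decomposition (4.1) are regular functions on that cell. Hence
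$$\max(\|n\|,\|b\|)\le C\big(\|x\|\,(1+|\Delta(x)|^{-1})\big)^C.\tag{4.2}$$

The functions $k\mapsto\Delta(kx)$, for $x\in X$, lie in one finite dimensional space of analytic functions on the compact connected group $K/Z$. On the unit sphere of this space the order of vanishing is bounded. The sublevel set estimate (cf. [CCW99]) therefore gives
$$|\{k\colon|\Delta(kx)|\le\varepsilon\}|\le C\big(\varepsilon/\sup\nolimits_k|\Delta(kx)|\big)^c.$$
The orbit $Kx$ contains a point $bx_0$ with $b\in B$, and $|\Delta(bx_0)|=b^{-4\rho}\ge\|x\|^{-C}$. Since the measure and $\|x\|$ are $K$-invariant, we obtain
$$|\{x\colon\|x\|\le R_1,\ |\Delta(x)|\le\varepsilon\}|\le CR_1^C\varepsilon^c.\tag{4.3}$$

Take $R_1=R^\eta$ with $\eta>0$ small. By (4.2) and (4.3), the set $\{\|x\|\le R^\eta\}\setminus X_R$ has measure $O(R^{-c})$. On this set we use that $\varphi$ is bounded. On $\{\|x\|>R^\eta\}$ we use the weighted $L^2$-bound. ∎

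**Proposition IV.4.** *Fix $\zeta\in C_c^\infty(\Omega^\star)$ and $1<p<\infty$. Let $h$ be a measurable section supported in $X_R$ with $|h|\le1$, and put $\psi=\zeta(D)h$. Then $T_\psi$ is bounded on $L^p(X,\chi)$ with norm at most $CR^C$.*

**Proof.** We identify $X^\circ$ with $N\times Y$. Put
$$T_1f=\int_N\langle f,n.\psi\rangle\,n.\psi\,dn,\qquad T_a=aT_1a^{-1}\quad(a\in A).$$
The left Haar measure at $an\in S$ is $da\,dn$. So $T_\psi=\int_AT_a\,da$ in the weak sense.

Step 1: For every measurable family $(f_a)_{a\in A}$,
$$\Big\|\Big(\int_A|T_af_a|^2da\Big)^{1/2}\Big\|_p\le CR^C\,\Big\|\Big(\int_A|f_a|^2da\Big)^{1/2}\Big\|_p.\tag{4.4}$$

Since $\widehat\zeta$ is a Schwartz function, for each $k$ we have
$$|\psi(n,y)|\le C_kR^{C_k}\|n\|^{-k}\,\mathbf 1_{Y_R}(y).$$
The kernel of $T_1$ at $((n,y),(n',y'))$ therefore obeys a bound of the same form, with $\|n^{-1}n'\|^{-k}\mathbf 1_{Y_R}(y)\mathbf 1_{Y_R}(y')$ on the right. Consequently
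$$|T_af(n,y)|\le CR^C\,\mathbf 1_{Y_R}(a^{-1}y)\int_{Y_R}\int_N\|m\|^{-k}\,|f(n\,ama^{-1},ay')|\,dm\,d\mu(y').$$

Choose a basis $Z_1,\dots,Z_d$ of $\mathfrak n$ consisting of root vectors, ordered by height. In the coordinates $m=\prod_i\exp(t_iZ_i)$ we have $dm=dt$. For large $k$ we also have $\|m\|^{-k}\le C\prod_i(1+|t_i|)^{-2}$. Conjugation by $a$ only rescales each $t_i$.

Let $\mathcal M_i$ be the one-dimensional Hardy–Littlewood maximal operator along $n\mapsto n\exp(tZ_i)$, and put $\mathcal M=\mathcal M_1\cdots\mathcal M_d$. Then the inner integral above is at most $C\,\mathcal Mf(n,ay')$, uniformly in $a$.

If $a^{-1}y$ and $y'$ lie in $Y_R$, then the $B$-coordinates of $y$ and $ay'$ differ by an element of norm at most $R^2$. Hence $|T_af|\le CR^C\mathcal A\mathcal Mf$, where
$$\mathcal Au(n,by_0)=\int_{\|b'\|\le R^2}\int_{Y_0}u(n,bb'y_0')\,dy_0'\,db'.$$
The operator $\mathcal A$ is positive, is independent of $a$, and has $L^p$-norm at most $CR^C$. Positivity gives the same bound for $L^2(A)$-valued functions. The Fefferman–Stein inequality (cf. [FS71]), applied to each $\mathcal M_i$, now yields (4.4).

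Step 2: Frequency localization.

Let $D_j$ be the self-adjoint generator of the flow $(n,y)\mapsto(n\exp(tE_j),y)$. The $D_j$ commute with one another and with the left action of $N$, and $aD_ja^{-1}=a^{\gamma_j}D_j$.

The section $\psi$ vanishes on $Vn'\times\{y\}$ unless this coset has a representative with $\|n'\|\le R$. On such a coset, the Fourier transform of $v\mapsto\psi(\exp(v)n',y)$ is supported in $\pm\operatorname{supp}\zeta$. Further,
$$\exp(v)\,n'\exp(tE_j)=\exp(v+tE')\,n',\qquad E'=\operatorname{Ad}(n')E_j.$$
Here $E'\in\overline\Omega$ and $cR^{-1}\le|E'|\le CR$. Since $\operatorname{supp}\zeta$ is compact in the *open* dual cone, $\xi(E')$ is comparable to $|E'|$ for $\xi\in\operatorname{supp}\zeta$. Thus the $D_j$-spectrum of $\psi$ lies in $\{cR^{-1}\le|\theta|\le CR\}$.

Let $\omega_R$ be a sum of $O(\log R)$ terms of a smooth even dyadic partition of unity on $\mathbb R\setminus\{0\}$, equal to $1$ on this set. Put
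$$\Lambda_a=\prod_{j=1}^r\omega_R(a^{\gamma_j}D_j).$$
Then $\Lambda_1\psi=\psi$, and so $T_a=\Lambda_aT_a\Lambda_a$.

The $\gamma_j$ form a basis of $\mathfrak a^*$. We may therefore apply the $r$-parameter Littlewood–Paley inequality on $\mathbb R^r$ (cf. [St70, Ch. IV]) on the orbits of the flows. For $1<q<\infty$ it gives
$$\Big\|\Big(\int_A|\Lambda_af|^2da\Big)^{1/2}\Big\|_q\le C(\log R)^r\|f\|_q.\tag{4.5}$$

Step 3: For test sections $f$ and $g$,
$$|\langle T_\psi f,g\rangle|=\Big|\int_A\langle T_a\Lambda_af,\Lambda_ag\rangle\,da\Big|\le\Big\|\Big(\int_A|T_a\Lambda_af|^2da\Big)^{1/2}\Big\|_p\,\Big\|\Big(\int_A|\Lambda_ag|^2da\Big)^{1/2}\Big\|_{p'}.$$
By (4.4) and (4.5), this is at most $CR^C\|f\|_p\|g\|_{p'}$. ∎

### Proof of the boundedness

**Theorem IV.5.** *Let $(\mathfrak g,\tau)$ be compactly causal and of regular type, and let $\mathcal H\subseteq L^2(X,\chi)$ be a holomorphic discrete series. Then there is $\varepsilon>0$ such that the orthogonal projection $\Pi$ onto $\mathcal H$ is bounded on $L^p(X,\chi)$ whenever $|\frac1p-\frac12|<\varepsilon$.*

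**Proof.** Let $\mathcal G_0$ be the set of all $\zeta_0(D)f$ with $\zeta_0\in C_c^\infty(\Omega^\star)$ and $f\in\mathcal G$. Then $\mathcal G_0\subseteq\mathcal G$. The spectral measures are absolutely continuous and, on $\mathcal H$, supported in $\overline{\Omega^\star}$. Hence $\mathcal G_0$ is total in $\mathcal H$.

Step 1: For $\varphi\in\mathcal G_0$, the operator $T_\varphi$ is $L^p$-bounded for all $p$ near $2$.

Choose $\zeta\in C_c^\infty(\Omega^\star)$ with $\zeta(D)\varphi=\varphi$. For $k\geq1$ put
$$\psi_k=\zeta(D)\big(\varphi\,\mathbf 1_{X_{2^k}}\big).$$
By Lemma IV.3, $\|\varphi-\psi_k\|_2\le C2^{-\delta k}$. Lemma IV.2 then gives
$$\|T_\varphi-T_{\psi_k}\|_{2\to2}\le\big(\|W_\varphi\|+\|W_{\psi_k}\|\big)\,\|W_{\varphi-\psi_k}\|\le C2^{-\delta k}.$$
So $T_{\psi_{k+1}}-T_{\psi_k}$ has norm $O(2^{-\delta k})$ on $L^2$. By Proposition IV.4, it has norm $O(2^{Ck})$ on $L^4$ and on $L^{4/3}$. By interpolation, the series
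$$T_\varphi=T_{\psi_1}+\sum_{k\ge1}\big(T_{\psi_{k+1}}-T_{\psi_k}\big)$$
converges in the operator norm of $L^p$ for all $p$ near $2$.

Step 2: $\Pi$ is a polynomial in finitely many of the $T_\varphi$.

For $\varphi\in\mathcal G_0$, the operator $T_\varphi$ is positive, vanishes on $\mathcal H^\perp$ and commutes with $S$. By Lemma IV.1, these operators span a finite dimensional space. Choose a basis $T_{\varphi_1},\dots,T_{\varphi_m}$ of it, and put $T=\sum_iT_{\varphi_i}$.

Suppose that $f\in\mathcal H$ and $Tf=0$. By positivity $T_{\varphi_i}f=0$ for all $i$, and so $T_\varphi f=0$ for all $\varphi\in\mathcal G_0$. Then the continuous function $W_\varphi f$ vanishes. In particular $\langle f,\varphi\rangle=0$ for all $\varphi\in\mathcal G_0$, whence $f=0$.

Thus $T|_{\mathcal H}$ is an injective positive element of a finite dimensional algebra. Its spectrum is a finite subset of $]0,\infty[$. Let $P$ be a polynomial that vanishes at $0$ and equals $1$ on this spectrum. Then $\Pi=P(T)$, and Step 1 completes the proof. ∎

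## V. The classification

We now combine the two main results. Recall that every compactly causal space has holomorphic discrete series (cf. [ÓØ91]).

**Theorem V.1.** *For an irreducible compactly causal symmetric space, the following are equivalent.*

(1) *$(\mathfrak g,\tau)$ is of regular type.*

(2) *$(\mathfrak g,\tau)$ is of group type, or $\mathfrak g$ and $\mathfrak h$ have the same real rank.*

(3) *The projection onto each holomorphic discrete series is $L^p$-bounded for all $p$ in some neighborhood of $2$.*

(4) *The projection onto some holomorphic discrete series is $L^p$-bounded for some $p\neq2$ in $]1,\infty[$.*

(5) *For some $\chi$ and some $p\ne2$ in $]1,\infty[$, there is an invariant bounded operator on $L^p(X,\chi)$ outside $\mathcal R$.*

*These conditions fail exactly for the pairs*
$$(\mathfrak{so}(2,n),\mathfrak{so}(1,n))_{n\ge3},\quad(\mathfrak{su}(2k,2l),\mathfrak{sp}(k,l)),\quad(\mathfrak{sp}(2n,\mathbb R),\mathfrak{sp}(n,\mathbb C)),\quad(\mathfrak e_{6(-14)},\mathfrak f_{4(-20)}).$$

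**Proof.** (1) ⇒ (3) is Theorem IV.5, and (3) ⇒ (4) is clear. The implication (4) ⇒ (5) follows from (3.1), and (5) ⇒ (1) is Theorem III.2.

It remains to compare (1) and (2). Group manifolds are of regular type, so let $\mathfrak g$ be simple. Let $Z_0\in\mathfrak z(\mathfrak k)\subseteq\mathfrak q$ define the complex structure on $\mathfrak p$. Then $\operatorname{ad}Z_0$ maps $\mathfrak p\cap\mathfrak q$ onto $\mathfrak p\cap\mathfrak h$ and preserves brackets. So $\dim\mathfrak b$ is the real rank of $\mathfrak h$.

We may take for $\mathfrak a$ the space built from a $(-\tau)$-stable system of strongly orthogonal roots (cf. [Kr01, Sect. IV]). Then $-\tau$ permutes the $\gamma_j$. If this permutation is trivial, then $\mathfrak b=\mathfrak a$. In that case the real ranks agree and the type is regular.

Otherwise $\mathfrak b\ne\mathfrak a$, and $-\tau$ interchanges some $\gamma_i\ne\gamma_j$. Since $\mathfrak g$ is simple, $\frac12(\gamma_i-\gamma_j)$ is a root. It vanishes on $\mathfrak b$, so the type is singular.

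The list is obtained by comparing real ranks in the table of compactly causal pairs in [HÓ96, Th. 3.2.8]. ∎

**Problems.** (a) Does every non-compact space of regular type carry an invariant $L^p$-bounded operator outside $\mathcal R$ for some $p\ne2$? A positive answer would extend the equivalence of (1) and (5) to all non-compact irreducible symmetric spaces.

(b) Does Theorem IV.5 hold for non-holomorphic discrete series? Our proof depends on Lemma IV.1 and on the positivity of the spectrum.

(c) What is the exact range of $p$ in Theorem IV.5, and how does it depend on the highest weight? ∎

## Appendix

### A. A Besicovitch family of lines

The following variant of Schoenberg's construction is close to the one used by Keich (cf. [Ke99]).

**Lemma A.1.** *Let $I,J\subseteq\mathbb R$ be disjoint compact intervals of positive length, and let $c>0$. There is a constant $C$ such that for each $n\in\mathbb N$ there is a family $\mathcal L$ of $2^n$ affine functions on $\mathbb R$ with the following properties.*

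(i) *$|\ell(s)-\ell'(s)|>2c$ for all $s\in I$ and all distinct $\ell,\ell'\in\mathcal L$.*

(ii) *The set $E=\{(s,y)\colon s\in J,\ |y-\ell(s)|\le c\text{ for some }\ell\in\mathcal L\}$ has area at most $C2^n/n$.*

**Proof.** Choose an affine function $\phi$ with $\phi(J)=[0,1]$ and $\phi\ge1+c_1$ on $I$, for some $c_1>0$. Choose $\kappa$ with $\kappa c_1>2c$. For $\epsilon\in\{0,1\}^n$ put
$$\ell_\epsilon(s)=\kappa\sum_{i=1}^n\epsilon_i\,2^{n-i}\Big(\phi(s)-\frac in\Big).$$

(i) For $s\in I$, the numbers $\phi(s)-i/n$ decrease in $i$ and are at least $c_1$. If $\epsilon$ and $\epsilon'$ first differ at the index $i$, then
$$|\ell_\epsilon(s)-\ell_{\epsilon'}(s)|\ge\kappa\Big(\phi(s)-\frac in\Big)\Big(2^{n-i}-\sum_{j>i}2^{n-j}\Big)\ge\kappa c_1.$$

(ii) Suppose that $(k-1)/n\le\phi(s)\le k/n$. The terms with $i\ge k$ contribute at most
$$\kappa\sum_{i\ge k}2^{n-i}\,\frac{i-k+1}n\le\frac{4\kappa\,2^{n-k}}n$$
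in absolute value. The remaining terms take at most $2^{k-1}$ values. So the slice of $E$ over $s$ has length at most $4\kappa2^n/n+c2^k$. Integrating over $J$ gives
$$|E|\le|J|\,(4\kappa+2c)\,\frac{2^n}n.\qquad∎$$
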